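# Powers of paths in tournaments beyond $4^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all large $k$, every $n$-vertex tournament contains the $k$-th power of a directed path on at least $n/3.95^k$ vertices. The previous bound was $n/(2^{4k+6}k)$. We also give a short proof of the bound $n/(16k\,4^k)$ for every $k\ge2$.

## 1. Introduction

A *$k$-path* in a tournament is a sequence of distinct vertices $x_1,\dots,x_\ell$ with $x_i\to x_j$ whenever $i<j\le i+k$. In other words, it is the $k$-th power of a directed path. Let $\ell_k(n)$ be the largest $\ell$ such that every $n$-vertex tournament contains a $k$-path on $\ell$ vertices.

Yuster [8] proved $\ell_2(n)\ge n^{0.295}$, and Girão [6] proved $\ell_k(n)\ge n^{1-o(1)}$ for fixed $k$. Draganić, Dross, Fox, Girão, Havet, Korándi, Lochet, Munhá Correia, Scott and Sudakov [4] then showed that $\ell_2(n)=\lceil 2n/3\rceil$ and that
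$$\frac{n}{2^{4k+6}k}\le \ell_k(n)\le \frac{k(k+1)n}{2^k},$$
where the upper bound is for $n\ge k(k+1)2^k$. They remarked that their proof can be optimised to give $n/2^{ck+o(k)}$ with $c\approx3.9$, and they asked for the correct constant in the exponent.

To our knowledge these are the best bounds proved so far; see also [2]. The arXiv version of [7] quotes the result of [4] with $c=2$, although the precise bound stated immediately afterwards has $c=4$. Our main theorem goes below $c=2$.

**Theorem 1.** *There is $k_0$ such that, for all $k\ge k_0$ and $n\ge1$,*
$$\ell_k(n)\ge \frac{n}{3.95^k}.$$

We also improve the lower bound of [4] for every $k\ge3$.

**Theorem 2.** *For all $k\ge2$ and $n\ge1$ we have $\ell_k(n)\ge n/(16k\,4^k)$.*

In particular, for large $k$, every $n$-vertex acyclic digraph of bandwidth at most $k$ (in the sense of [2]) is contained in every tournament on at least $3.95^kn$ vertices. We do not determine the optimal base, which lies between $2$ and $3.95$.

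**Method.** For Theorem 2 we choose transitive $k$-sets one after another, each dominating the next. The last vertex chosen in each set must meet $2k-1$ constraints, which accounts for the factor $4^k$.

For Theorem 1 we choose shorter blocks, out of order, so that some constraints can be omitted. This needs two new tools. Lemma 6 chooses a block at an essentially optimal cost while preserving the densities needed later. Lemma 7 chooses a block dominating two sets while preserving the density *between* those sets.

The use of intervals in a median order follows [4]. The density boosts in Lemma 6 are inspired by the book algorithms of [3] and [1]. Lemma 7 uses an energy increment as in the weak regularity lemma [5].

## 2. Preliminaries

We write $\log$ for $\log_2$. All vertex sets lie in a fixed tournament. We write $A\Rightarrow B$, and say that $A$ *dominates* $B$, if $a\to b$ for all $a\in A$ and $b\in B$. This forces $A\cap B=\emptyset$. For nonempty, possibly overlapping sets, put
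$$d(A,B)=\frac{|\{(a,b)\in A\times B:a\to b\}|}{|A||B|}.$$
A transitive set is always listed in its transitive order.

If a $[0,1]$-valued random variable has mean at least $p$, and $0<\delta\le p$, then it is at least $p-\delta$ with probability at least $\delta$. Thus, if $d(A,B)\ge p$, at least $\delta|A|$ vertices $a\in A$ satisfy $d(a,B)\ge p-\delta$. Passing to these vertices is called *trimming* $A$. We can trim $B$ in the same way.

Fix a *median order*, that is, a vertex order maximising the number of forward edges. Given $M$, let $I_1,\dots,I_N$, where $N=\lfloor n/M\rfloor$, be consecutive intervals of $M$ vertices each. We call them *windows*.

**Lemma 3.** *If $i+2k\le N$ and $v\in I_i$, then $d(v,I_{i+1}\cup\dots\cup I_{i+2k})\ge\frac12-\frac1{4k}$. Hence, for every nonempty $A\subseteq I_i$, some $j\in(i,i+2k]$ satisfies $d(A,I_j)\ge\frac12-\frac1{4k}$.*

*Proof.* Let $r<M$ be the number of vertices after $v$ in $I_i$. The vertex $v$ dominates at least half of the next $2kM+r$ vertices, since otherwise moving $v$ past them would improve the order. So it has at least $(2kM-r)/2$ out-neighbours in the next $2k$ windows. ∎

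The following fact is standard.

**Lemma 4.** *For $\eta,\xi\in(0,1/4)$ there is $\gamma>0$ with the following property. If $d(B,E)\ge\frac12-\eta$, then there are $C\subseteq B$ and $D\subseteq E$, with $|C|\ge\gamma|B|$ and $|D|\ge\gamma|E|$, such that $d(C_1,D_1)\ge\frac12-2\eta$ whenever $C_1\subseteq C$, $D_1\subseteq D$, $|C_1|\ge\xi|C|$ and $|D_1|\ge\xi|D|$.*

*Proof.* Choose $\alpha\in(0,1)$ with $3^\alpha(1-\xi^2)^{1-\alpha}<1$. Put $f(C,D)=(d(C,D)-\frac12+2\eta)|C||D|$, and choose nonempty $C\subseteq B$ and $D\subseteq E$ maximising $\rho=f(C,D)/(|C||D|)^{1-\alpha}$. Then $\eta(|B||E|)^\alpha\le\rho\le(|C||D|)^\alpha$, which gives the size bounds with $\gamma=\eta^{1/\alpha}$.

Suppose that $C_1,D_1$ violate the conclusion, so $f(C_1,D_1)<0$. These sets split $C\times D$ into four rectangles. Summing $f$ over the other three and using concavity gives
$$f(C,D)\le\rho\,3^\alpha\big((1-\xi^2)|C||D|\big)^{1-\alpha}<f(C,D),$$
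a contradiction. ∎

## 3. Proof of Theorem 2

Write $x_+=\max(x,0)$.

**Lemma 5.** *For every nonempty vertex set $A$ and every $j\ge1$, there is a random procedure that either fails or outputs a transitive $j$-subset of $A$, with the following property. For every $S\subseteq A$, it outputs a subset of $S$ with probability at least*
$$\left(\frac{(|S|-2^{j-1}+1)_+}{|A|}\right)^j.$$

*Proof.* Choose $x\in A$ uniformly. If $j=1$, output $\{x\}$. Otherwise let $A^\pm=A\cap N^\pm(x)$. Choose the side $A^\pm$ with probability $|A^\pm|/|A|$, and fail with the remaining probability. Run the procedure for $j-1$ on the chosen side, and add $x$ to its output.

Given $x\in S$, induction and Jensen's inequality show that the output lies in $S$ with probability at least
$$\sum_{\pm}\frac{|A^\pm|}{|A|}\left(\frac{(|S\cap A^\pm|-2^{j-2}+1)_+}{|A^\pm|}\right)^{j-1}\ge\left(\frac{(|S|-2^{j-1}+1)_+}{|A|}\right)^{j-1},$$
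where empty sides are omitted. Finally, $x\in S$ with probability $|S|/|A|$. ∎

*Proof of Theorem 2.* Take $M=8k4^k$. We may assume $n\ge M$. Suppose that $A\subseteq I_i$, $|A|=k2^{k+1}$ and $i+2k\le N$. Apply Lemma 5 with $j=k$ to the sets $S=A\cap N^-(z)$, where $z$ ranges over the next $2k$ windows. By Lemma 3 and Jensen's inequality, some transitive $k$-subset of $A$ dominates a proportion at least
$$\left(\frac12-\frac1{4k}-\frac{2^{k-1}}{|A|}\right)^k=2^{-k}\left(1-\frac1k\right)^k\ge2^{-k-2}$$
of these vertices $z$. It therefore dominates a set of $2^{-k-2}M=k2^{k+1}$ vertices in one of those windows. We take this set as the next $A$.

Start in $I_1$ and repeat as long as possible. If this yields $b$ transitive $k$-sets, then $N\le2k(b+1)$. The final set $A$ has more than $2^k$ vertices, so it contains a transitive $(k+1)$-set. Concatenating all these sets gives a $k$-path on $k(b+1)+1\ge N/2+1\ge n/(2M)$ vertices. ∎

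## 4. Choosing a block while preserving densities

**Lemma 6.** *Let $0<\eta<1/10$, and let $k$ be sufficiently large in terms of $\eta$. Let $1\le j\le k$, let $p_1,p_2\in[1/4,1]$, and let $\Gamma_1,\Gamma_2\in\{N^+,N^-\}$. Suppose that $A,D_1,D_2$ are nonempty vertex sets with $|A|\ge2^{j+\eta k}$ and*
$$|\Gamma_i(x)\cap D_i|\ge p_i|D_i|\qquad(x\in A,\ i=1,2).$$
*Then there are a transitive $j$-set $W\subseteq A$, a set $A'\subseteq A$ with $W\Rightarrow A'$, and sets $D_i'\subseteq D_i\cap\bigcap_{x\in W}\Gamma_i(x)$ such that*
$$|A'|\ge2^{-j-\eta k}|A|,\qquad |D_i'|\ge p_i^j\,2^{-\eta k}|D_i|,$$
$$|\Gamma_i(x)\cap D_i'|\ge(p_i-\eta)|D_i'|\qquad(x\in A',\ i=1,2).$$
*The same holds with $A'\Rightarrow W$ in place of $W\Rightarrow A'$.*

*Proof.* The last sentence follows by reversing all edges. Put
$$\delta=\eta/10,\qquad L=\delta^{-1}\log(1/\delta),\qquad s=\lfloor k^{1/4}\rfloor.$$
Implicit constants depend only on $\eta$. Let $A_0$ be the original set $A$.

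Starting from $W=\emptyset$, we enlarge $W$ and shrink $A,D_1,D_2$. At all times $W$ is transitive, $W\Rightarrow A$, and $D_i\subseteq\Gamma_i(x)$ for all $x\in W$. Write
$$d_i(y)=|\Gamma_i(y)\cap D_i|/|D_i|$$
for the current densities. To *cut $D_i$ by $x$* is to replace it by $D_i\cap\Gamma_i(x)$.

We work in rounds. Between rounds we have numbers $q_i>0$, initially equal to $p_i$, with $d_i(y)\ge q_i$ for all $y\in A$. Define
$$\phi_i=\delta k(p_i/q_i)^L,\qquad \Psi=\ln|A|+|W|\ln2-\phi_1-\phi_2.$$
We shall verify that, between rounds,
$$|A|\ge2^{\delta k}\qquad\text{and}\qquad\phi_1,\phi_2\le k.\tag{1}$$
This holds initially, and it implies $2^{-\delta}p_i\le q_i\le1$.

**Claim.** *If (1) holds and $|W|<j$, we can perform a round of one of two kinds.*

- *A normal round adds $\min(s,j-|W|)$ vertices to $W$ and decreases $\Psi$ by at most $O(\ln k)$.*
- *A boost round adds fewer vertices than this and increases $\Psi$ by at least $s/2$.*

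*Each $D_i$ is cut once per added vertex, and at most once more in a boost round. Each cut retains a proportion at least $2^{-2\delta}p_i\ge1/5$ of $D_i$.*

*Proof of the claim.* Fix $\lambda_i=L\phi_i$ for the round. By (1), $\lambda_i=\Theta(k)$. Let $a$ and $d_i^0(y)$ be the values of $|A|$ and $d_i(y)$ at the start of the round. Put
$$t_i(y)=\lambda_i\ln\frac{d_i(y)}{d_i^0(y)},\qquad w(y)=e^{t_1(y)+t_2(y)},\qquad w(R)=\sum_{y\in R}w(y).$$
After adding $\ell\le s$ vertices in this round, we maintain
$$t_i(y)\le\ell s\ \text{ and }\ w(y)\ge e^{-2s}\quad(y\in A,\ i=1,2),\qquad w(A)\ge\left(\tfrac12-\tfrac1s\right)^\ell a.\tag{2}$$
These conditions hold for $\ell=0$. They imply $|t_i(y)|\le2s^2$, and hence $d_i(y)\ge q_ie^{-2s^2/\lambda_i}\ge2^{-2\delta}p_i$. As we only cut by vertices of $A$, this proves the assertion about the proportion retained. They also imply $w(A)=\Omega(2^{-\ell}a)$ and $w(A)\ge e^{-s}a$.

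*Closing a round.* Suppose that $R\subseteq A$ and $w(R)\ge w(A)/k^2$. Split $R$ into $O(s^4)=O(k)$ classes according to $(\lfloor t_1(y)\rfloor,\lfloor t_2(y)\rfloor)$. The heaviest class $R'$, with label $(\tau_1,\tau_2)$ say, satisfies
$$\ln|R'|+\tau_1+\tau_2\ge\ln a-\ell\ln2-O(\ln k).\tag{3}$$
To *close on $R$*, replace $A$ by $R'$ and each $q_i$ by $q_ie^{\tau_i/\lambda_i}$. The new $q_i$ are valid lower bounds for the densities.

For any $\tau=O(s^2)$, multiplying $q_i$ by $e^{\tau/\lambda_i}$ changes $\phi_i$ to
$$\phi_ie^{-\tau/\phi_i}=\phi_i-\tau+O(1).\tag{4}$$
By (3) and (4), closing leaves $\Psi$ at most $O(\ln k)$ below its value at the start of the round.

Once the number of vertices required for a normal round has been added, we close on $A$. Until then we proceed as follows.

*One step.* For $x,y\in A$, let
$$\kappa_i(x,y)=\frac{|\Gamma_i(x)\cap\Gamma_i(y)\cap D_i|}{d_i(x)d_i(y)|D_i|}-1\in[-1,4].$$
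This is the Gram matrix of the functions $\mathbf 1_{\Gamma_i(x)}/d_i(x)-1$ under the uniform measure on $D_i$, so it is positive semidefinite. Cutting $D_i$ by $x$ multiplies $d_i(y)$ by $1+\kappa_i(x,y)$. Define
$$H_i(x)=\{y\in A:1+\kappa_i(x,y)>e^{s/\lambda_i}\}.$$

Suppose first that $w(H_i(x))\ge w(A)/k^2$ for some $x\in A$ and some $i$. Close on $H_i(x)$, cut $D_i$ by $x$, and multiply $q_i$ by a further factor $e^{s/\lambda_i}$. We do not add $x$ to $W$. By (3) and (4), the round increases $\Psi$ by at least $s-O(\ln k)\ge s/2$. This is a boost round.

Otherwise, put $\Lambda=\lambda_1\kappa_1+\lambda_2\kappa_2$. This matrix is symmetric and positive semidefinite, with entries of size $O(k)$. Since $A$ induces a tournament,
$$\sum_{\substack{x,y\in A\\x\to y}}w(x)w(y)\big(1+\Lambda(x,y)\big)\ge\frac12w(A)^2-O(k)\sum_{x\in A}w(x)^2\ge\left(\frac12-O(1/k)\right)w(A)^2.$$
The last inequality uses $w(x)\le e^{2s^2}$ and $w(A)\ge e^{-s}2^{\delta k}$.

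The terms with $y\in H_1(x)\cup H_2(x)$ contribute $O(w(A)^2/k)$. Discard them, and discard all terms with $1+\Lambda(x,y)\le0$. By averaging, there is $x\in A$ whose set $R$ of remaining out-neighbours satisfies
$$\sum_{y\in R}w(y)\big(1+\Lambda(x,y)\big)\ge\left(\tfrac12-O(1/k)\right)w(A).\tag{5}$$
For $y\in R$ we have $\kappa_i(x,y)\le e^{s/\lambda_i}-1=O(s/k)$ for both $i$. Together with $\Lambda(x,y)>-1$, this gives $|\kappa_i(x,y)|=O(s/k)$.

Add $x$ to $W$, and cut both $D_1$ and $D_2$ by $x$. For $y\in R$, each $t_i(y)$ increases by at most $s$, and $w(y)$ is multiplied by
$$\prod_{i=1}^2\big(1+\kappa_i(x,y)\big)^{\lambda_i}=e^{\Lambda(x,y)-O(s^2/k)}\ge\big(1-O(s^2/k)\big)\big(1+\Lambda(x,y)\big).$$
Let the new $A$ consist of the vertices of $R$ whose new weight is at least $e^{-2s}$. The vertices omitted from $R$ have total weight at most $e^{-2s}a$, which is at most $e^{-s}$ times the old $w(A)$. Since $s^2/k=o(1/s)$, inequality (5) shows that (2) holds with $\ell+1$ in place of $\ell$. This proves the claim.

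We now run rounds until $|W|=j$. There are at most $k/s+1$ normal rounds, and together they decrease $\Psi$ by at most $O(k\ln k/s)\le\delta k$. So, after any sequence of rounds that includes $b$ boost rounds,
$$\ln|A|+|W|\ln2-\phi_1-\phi_2\ge\ln|A_0|-3\delta k+bs/2.$$
As $A\subseteq A_0$ and $|W|\le j$, it follows that
$$|A|\ge2^{-j-5\delta k}|A_0|,\qquad \phi_1+\phi_2+bs/2\le k\ln2+3\delta k\le k.$$
Hence (1) persists and $b\le2k/s$, so the process ends with $|W|=j$.

The final $A$ has the required size, and $q_i\ge2^{-\delta}p_i\ge p_i-\eta$. The proportion of $D_i$ retained is at least $(2^{-2\delta}p_i)^j5^{-2k/s}\ge p_i^j2^{-\eta k}$. ∎

## 5. Dominating two sets at once

The important feature of the next lemma is that the constant $1.38$ is smaller than $2$.

**Lemma 7.** *Let $\eta>0$ be sufficiently small, and let $m$ be a sufficiently large integer in terms of $\eta$. Suppose that $|B|\ge m$ and $d(B,E)\ge\frac12-\eta$. Then there is $K_0\subseteq B$, with $|K_0|\ge|B|/m$, that has the following property.*

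*For every $K\subseteq K_0$ with $|K|\ge2^{(8+\eta)m}$, there are a transitive $m$-set $Y\subseteq K$ and sets $K'\subseteq K$, $B'\subseteq B$, $E'\subseteq E$ such that:*

1. *$K'\Rightarrow Y\Rightarrow B'\cup E'$;*
2. *$|K'|\ge2^{-(8+\eta)m}|K|$, $\ |B'|\ge2^{-1.38m}|B|$ and $|E'|\ge2^{-4.4m}|E|$;*
3. *$d(K',v)\ge\frac12-5\eta$ and $d(v,E')\ge\frac12-5\eta$ for every $v\in B'$.*

*Proof.* Implicit constants depend only on $\eta$. Put $\xi=\eta^5/64$, and take $C\subseteq B$ and $D\subseteq E$ from Lemma 4. Define
$$K_0=\{x\in C: d(x,C)\ge\tfrac12-2\eta\ \text{ and }\ d(x,D)\ge\tfrac12-2\eta\}.$$
Since $d(C,C)=\frac12-\frac1{2|C|}\ge\frac12-\eta$, at least $\eta|C|$ vertices satisfy the first condition. By Lemma 4, fewer than $\xi|C|$ fail the second. Hence $|K_0|\ge\eta|C|/2\ge|B|/m$.

Now let $K\subseteq K_0$ be given. We first find a transitive $8m$-set $U\subseteq K$ whose out-neighbourhoods in $C$ are evenly spread, and then choose $Y$ inside $U$.

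**Step 1: constructing $U$.** Use the inner product $\langle f,g\rangle=|C|^{-1}\sum_{v\in C}f(v)g(v)$. Let $f_x$ be the indicator function of $N^+(x)\cap C$. We maintain a set $J$, initially $K$, and a partition of $C$, initially trivial. Let $\pi$ be the orthogonal projection that averages over each part of the current partition. Put $r_x=f_x-\pi f_x$, so that $\|r_x\|\le1$.

The construction runs in phases, and the partition is fixed during each phase. At the start of a phase, use the pigeonhole principle to shrink $J$ so that
$$\|\pi f_x-\pi f_y\|_\infty\le\eta\qquad(x,y\in J).\tag{6}$$
This loses a factor depending only on $\eta$ and the number of parts. Then repeatedly apply the following rules, stopping the whole construction when $|U|=8m$.

- If some $x\in J$ has $\langle r_x,r_y\rangle>\xi$ for at least $|J|/m$ vertices $y\in J$, replace $J$ by these vertices. Refine the partition by $N^+(x)$ and start a new phase.
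- Otherwise, choose $x\in J$ with at least $(|J|-1)/2$ in-neighbours in $J$, and add it to $U$. Replace $J$ by the set of those in-neighbours $y$ that satisfy $\langle r_x,r_y\rangle\le\xi$.

In the first case, let $\pi'$ be the new projection. The old function $r_x$ is constant on each new part. So every surviving $y$ satisfies $\xi<\langle r_x,\pi'f_y-\pi f_y\rangle$, and therefore
$$\|\pi'f_y\|^2-\|\pi f_y\|^2=\|\pi'f_y-\pi f_y\|^2>\xi^2.$$
It follows that there are at most $\xi^{-2}$ refinements. The number of parts is thus $O(1)$, and each new phase costs a factor $O(m)$ in $|J|$.

The second rule retains at least $(\frac12-\frac2m)|J|$ vertices, provided $|J|\ge m$. By induction, $|J|\ge2^{-|U|}m^{-O(1)}|K|\ge m$ throughout. The construction therefore reaches $|U|=8m$. Let $K'$ be the final $J$. Then $U$ is transitive, $K'\Rightarrow U$, and $K'$ has the size required in (2).

**Step 2: a well-behaved subset of $C$.** Let $\pi_0,\dots,\pi_t$ be the projections used in the successive phases, and fix $y^*\in K'$. Under the uniform measure on $C$, the functions $\pi_if_{y^*}$ form a $[0,1]$-valued martingale whose initial value is at least $\frac12-2\eta$. Let
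$$C^0=\{v\in C:\pi_if_{y^*}(v)\ge\tfrac12-3\eta\text{ for all }i\}.$$
Stopping the martingale when it first falls below $\frac12-3\eta$ gives $\frac12-2\eta\le\frac12-3\eta+|C^0|/|C|$. Thus $|C^0|\ge\eta|C|$.

The set $C^0$ is a union of parts of the final partition, so (6) gives $d(K',C^0)\ge\frac12-4\eta$. Trim $C^0$ to obtain $C^*$ with
$$|C^*|\ge\eta^2|C|,\qquad d(K',v)\ge\tfrac12-5\eta\quad(v\in C^*).\tag{7}$$

Put $b'=\lceil(\frac32-13\eta)m\rceil$. We claim that, for every $3m$-set $S\subseteq U$,
$$\big|\{v\in C^*:|N^-(v)\cap S|<b'\}\big|\le\eta|C^*|/4.\tag{8}$$

For $x\in U$, let $r_x$ now denote its value in the phase in which $x$ was added to $U$. By (6), we have $f_x\ge\frac12-4\eta+r_x$ on $C^0$. Let $S_i$ be the part of $S$ added in phase $i$. Distinct $x,y\in S_i$ satisfy $\langle r_x,r_y\rangle\le\xi$, so
$$\Big\|\sum_{x\in S}r_x\Big\|\le\sum_{i=0}^t\sqrt{|S_i|+\xi|S_i|^2}\le3\sqrt\xi\,m+O(\sqrt m)\le4\sqrt\xi\,m.$$
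Hence $\sum_{x\in S}r_x(v)<-\eta m$ holds for at most $16\xi\eta^{-2}|C|\le\eta|C^*|/4$ vertices $v$. Every other $v\in C^*$ has at least $3m(\frac12-4\eta)-\eta m$ in-neighbours in $S$. This proves (8).

**Step 3: choosing $E'$.** Since $U\subseteq K_0$, we have $d(U,D)\ge\frac12-2\eta$. Trim $D$ to a set $D^*$ of at least $\eta|D|$ vertices, each with at least $b=\lceil(4-24\eta)m\rceil$ in-neighbours in $U$. For each $z\in D^*$, fix a $b$-set $U_z\subseteq U\cap N^-(z)$. For a $3m$-set $S\subseteq U$, put
$$D_S=\{z\in D^*:S\subseteq U_z\}.$$

Choose $z\in D^*$ uniformly, and then choose a uniform $3m$-subset $S$ of $U_z$. A given set $S$ occurs with probability $|D_S|/\big(|D^*|\binom b{3m}\big)$, and given $S$ the vertex $z$ is uniform in $D_S$. Independently, choose $v\in C^*$ uniformly. By Lemma 4,
$$\mathbb E\,d(v,D_S)=d(C^*,D^*)\ge\tfrac12-2\eta.$$

Consider the three events
$$d(v,D_S)\ge\tfrac12-3\eta,\qquad |N^-(v)\cap S|\ge b',\qquad |D_S|\ge\frac\eta4|D^*|\frac{\binom b{3m}}{\binom{8m}{3m}}.$$
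The first has probability at least $\eta$. The second fails with probability at most $\eta/4$, by (8). The third fails with probability at most $\eta/4$, by summing the probabilities of the sets $S$ that violate it. We can therefore fix $S$ so that all three hold for every $v$ in some set $C^{**}\subseteq C^*$ of size at least $\eta|C^*|/2$. Put $E'=D_S$.

**Step 4: choosing $Y$ and $B'$.** A uniform $m$-subset of $S$ dominates any given $v\in C^{**}$ with probability at least $\binom{b'}m/\binom{3m}m$. So there are an $m$-set $Y\subseteq S$ and a set $B'\subseteq C^{**}$ with $Y\Rightarrow B'$ and
$$|B'|\ge|C^{**}|\binom{b'}m\Big/\binom{3m}m.$$
Conclusions (1) and (3) now follow from the construction and (7).

It remains to check the sizes of $B'$ and $E'$. We have $|C^{**}|=\Omega(|B|)$ and $|D^*|=\Omega(|E|)$. By Stirling's formula, as $m\to\infty$ and then $\eta\to0$,
$$\frac1m\log\frac{\binom{3m}m}{\binom{b'}m}\to\frac32\log3-1=1.377\ldots,\qquad \frac1m\log\frac{\binom{8m}{3m}}{\binom b{3m}}\to16-5\log5=4.390\ldots.$$
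This gives conclusion (2) for small $\eta$ and large $m$. ∎

## 6. Proof of Theorem 1

Let $k$ be large, and set
$$M=\lceil2^{1.9815k}\rceil,\quad h=\lfloor0.0186k\rfloor,\quad g=\lfloor0.25k\rfloor,\quad m=\lfloor0.06k\rfloor,\quad\theta=10^{-5},\quad p=2^{-1-\theta}.$$
We use windows of size $M$. Write $\sigma(S)=k^{-1}\log|S|$, and write $a\gtrsim b$ for $a\ge b-o(1)$. Every $o(1)$ below is a function of $k$ alone.

Apart from its ends, the path will repeat the following pattern of transitive blocks. Each of the three groups $X$, $Y$, $Z$ has exactly $k$ vertices.

| Block | Size | Size divided by $k$, up to $o(1)$ |
|---|---|---|
| $X_1$ | $h$ | $0.0186$ |
| $X_2$ | $g+m-h$ | $0.2914$ |
| $X_3$ | $k-g-m$ | $0.69$ |
| $Y_1$ | $g$ | $0.25$ |
| $Y_2$ | $m$ | $0.06$ |
| $Y_3$ | $k-g-m$ | $0.69$ |
| $Z_1$ | $h$ | $0.0186$ |
| $Z_2$ | $g-h$ | $0.2314$ |
| $Z_3$ | $k-g$ | $0.75$ |

A *state at $i$* consists of a possibly empty $k$-path $P$ and sets $A,B$ such that:

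- **(S1)** $B\subseteq I_i$, while $P$ and $A$ are disjoint and lie in earlier windows;
- **(S2)** the last $k$ vertices of $P$ dominate $A$, and the last $h$ vertices of $P$ dominate $B$ (take all of $P$ if it is shorter);
- **(S3)** $\sigma(A)\ge0.9814+\theta$, $\ \sigma(B)\ge1.9629-\theta$ and $d(A,B)\ge p$.

**Proposition 8.** *Let $k$ be sufficiently large. Given a state at $i$ with $i+6k\le N$, there is a state at some $i'\in(i,i+6k]$ whose path has $3k$ more vertices.*

*Proof.* We always trim with $\delta=1/k$, which costs only $o(1)$ in $\sigma$ and in density. We apply Lemmas 6 and 7 a bounded number of times, each time with $\eta$ tending to zero sufficiently slowly.

We describe an application of Lemma 6 as *extracting* $W$. We call $D_i$ an *out-target* if $\Gamma_i=N^+$, and an *in-target* if $\Gamma_i=N^-$. A single target can be handled by taking it twice. Suppose that $|W|=(\beta+o(1))k$. Then the extraction is possible from any set whose $\sigma$-value exceeds $\beta$ by a positive constant. Up to $o(1)$, it has the following effects:

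- the $\sigma$-value of the set from which we extract drops by at most $\beta$;
- the $\sigma$-value of a target drops by at most $\beta$ at density $1/2$, and by at most $(1+\theta)\beta$ at density $p$;
- the minimum densities to the targets are preserved.

**Step 1: choose $X_3$.** Trim $A$ so that $d(x,B)\gtrsim p$ for all remaining $x$. Extract $X_3$ with out-target $B$, using the last sentence of Lemma 6. We obtain $A_1\subseteq A$ and $B_1\subseteq B$ with
$$A_1\Rightarrow X_3\Rightarrow B_1,\qquad\sigma(A_1)\gtrsim0.2914+\theta,\qquad\sigma(B_1)\gtrsim1.2729-1.69\theta.$$
After trimming $B_1$, we may also assume that
$$d(A_1,v)\gtrsim p\qquad(v\in B_1).\tag{9}$$

**Step 2: choose $X_1'$, the first block of the next period.** Three applications of Lemma 3 give indices $i<a<b<i'\le i+6k$ as follows.

- Choose $I_a$ with $d(B_1,I_a)\gtrsim\frac12$, and trim it to $E_0$.
- Choose $I_b$ with $d(E_0,I_b)\gtrsim\frac12$, and trim it to $F$.
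- Choose $G_0=I_{i'}$ with $d(F,G_0)\gtrsim\frac12$, and trim $F$ to $F_0$.

Each of $E_0,F_0,G_0$ has $\sigma\gtrsim1.9815$, and
$$d(B_1,v)\gtrsim\tfrac12\quad(v\in E_0),\qquad d(E_0,x),\ d(x,G_0)\gtrsim\tfrac12\quad(x\in F_0).$$
Extract an $h$-set $X_1'$ from $F_0$, with in-target $E_0$ and out-target $G_0$. We obtain $E_1\subseteq E_0$, $F_1\subseteq F_0$ and $G_1\subseteq G_0$, each with $\sigma\gtrsim1.9629$, such that
$$E_1\Rightarrow X_1'\Rightarrow F_1\cup G_1,\qquad d(x,G_1)\gtrsim\tfrac12\quad(x\in F_1).\tag{10}$$
We also have $d(E_1,F_1)\gtrsim\frac12$. Trim $E_1$ so that $d(v,F_1)\gtrsim\frac12$ for every $v\in E_1$.

**Step 3: choose $Z_1$ and $Z_2$.** Extract $Z_1$ from $E_1$, with in-target $B_1$ only. From the resulting subset of $E_1$, extract $Z_2$, with the resulting subset of $B_1$ as in-target and $F_1$ as out-target. This gives $B_2\subseteq B_1$, $E_2\subseteq E_1$ and $F_2\subseteq F_1$ with
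$$B_2\Rightarrow Z_1\cup Z_2\Rightarrow E_2,\qquad Z_1\Rightarrow Z_2\Rightarrow F_2,$$
$$\sigma(B_2)\gtrsim1.0229-1.69\theta,\qquad\sigma(E_2)\gtrsim1.7129,\qquad\sigma(F_2)\gtrsim1.7315,$$
and
$$d(B_2,v),\ d(v,F_2)\gtrsim\tfrac12\qquad(v\in E_2).\tag{11}$$

**Step 4: choose $X_2$.** Apply Lemma 7 to $(B_2,E_2)$, obtaining $K_0\subseteq B_2$ with $\sigma(K_0)\gtrsim\sigma(B_2)$. By (9), $d(A_1,K_0)\gtrsim p$. Trim $A_1$ and extract $X_2$ from it, with out-target $K_0$. This is possible because $\sigma(A_1)\gtrsim0.2914+\theta$. We obtain $K\subseteq K_0$ with
$$X_2\Rightarrow K,\qquad\sigma(K)\gtrsim1.0229-1.69\theta-0.2914(1+\theta)\ge0.7315-2\theta.$$

**Step 5: choose $Y_2$.** Since $8m\le0.48k$, the conclusion of Lemma 7 applies to $K$. It gives a transitive $m$-set $Y_2\subseteq K$ and sets $K'\subseteq K$, $B_3\subseteq B_2$, $E_3\subseteq E_2$ with
$$K'\Rightarrow Y_2\Rightarrow B_3\cup E_3,$$
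$$\sigma(K')\gtrsim0.2515-2\theta,\qquad\sigma(B_3)\gtrsim0.9401-2\theta,\qquad\sigma(E_3)\gtrsim1.4489,$$
and
$$d(K',v),\ d(v,E_3)\gtrsim\tfrac12\qquad(v\in B_3).\tag{12}$$

**Step 6: choose $Y_1$, $Y_3$ and $Z_3$.** We make three more extractions. Their density hypotheses follow from (12) and (11).

First trim $K'$ and extract $Y_1$ from it, with out-target $B_3$. This is possible as $0.2515-2\theta>0.25$. We obtain $B_4\subseteq B_3$ with
$$Y_1\Rightarrow B_4,\qquad\sigma(B_4)\gtrsim0.6901-2\theta>0.69.$$
Next extract $Y_3$ from $B_4$, with out-target $E_3$. We obtain $E_4\subseteq E_3$ with
$$Y_3\Rightarrow E_4,\qquad\sigma(E_4)\gtrsim0.7589>0.75.$$
Finally extract $Z_3$ from $E_4$, with out-target $F_2$. We obtain $F_3\subseteq F_2$ with
$$Z_3\Rightarrow F_3,\qquad\sigma(F_3)\gtrsim0.9815.$$

**The new path.** Let
$$P'=P\,X_2X_3\,Y_1Y_2Y_3\,Z_1Z_2Z_3\,X_1'.$$
Write $Y=Y_1\cup Y_2\cup Y_3$ and $Z=Z_1\cup Z_2\cup Z_3$. By construction, each of $X_2X_3$, $Y_1Y_2Y_3$ and $Z_1Z_2Z_3$ is transitive in the displayed order. The sets $X_2\cup X_3$, $Y$, $Z$ and $X_1'$ lie in $A$, $I_i$, $I_a$ and $I_b$ respectively. Thus $P'$ consists of $|P|+3k$ distinct vertices.

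We check the remaining edges required of a $k$-path.

- The required edges from $P$ are supplied by (S2). Indeed, $|X_2\cup X_3|=k-h$, so only the last $h$ vertices of $P$ are within distance $k$ of $Y$.
- We have $X_3\Rightarrow Y$, as $Y\subseteq B_1$. We have $X_2\Rightarrow Y_1\cup Y_2$, as $Y_1\cup Y_2\subseteq K$. No edge from $X_2$ to $Y_3$ is needed, because the $k$ vertices of $X_3Y_1Y_2$ lie between them.
- We have $Y\Rightarrow Z_1\cup Z_2$, as $Y\subseteq B_2$. We have $Y_2\cup Y_3\Rightarrow Z_3$, as $Z_3\subseteq E_4\subseteq E_3$. No edge from $Y_1$ to $Z_3$ is needed, because the $k$ vertices of $Y_2Y_3Z_1Z_2$ lie between them.
- We have $Z\Rightarrow X_1'$, as $Z\subseteq E_1$.

All other pairs are separated by the whole of $Y$ or the whole of $Z$. Hence $P'$ is a $k$-path.

**The new state.** We claim that $(P',F_3,G_1)$ is a state at $i'$. Condition (S1) holds by the choice of windows and because $X_1'\Rightarrow F_3$. The last $k$ vertices of $P'$ are those of $Z_2Z_3X_1'$, and they dominate $F_3$. The last $h$ are those of $X_1'$, and they dominate $G_1$. This gives (S2).

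Finally, by Step 6, Step 2 and (10),
$$\sigma(F_3)\gtrsim0.9815,\qquad\sigma(G_1)\gtrsim1.9629,\qquad d(F_3,G_1)\gtrsim\tfrac12.$$
Each right-hand side exceeds the corresponding requirement in (S3) by a positive constant. So (S3) holds for large $k$, and no errors accumulate from one state to the next. ∎

*Proof of Theorem 1.* The theorem is trivial for $n\le3.95^k$, so assume $n>3.95^k$. Since $2^{1.9815}=3.9490\ldots<3.95$, the ratio $3.95^k/M$ grows exponentially in $k$. In particular, $N\ge2k+1$.

By Lemma 3, there is $i$ with $2\le i\le2k+1$ and $d(I_1,I_i)\ge\frac12-\frac1{4k}\ge p$. The empty path, with $A=I_1$ and $B=I_i$, is then a state at $i$.

Apply Proposition 8 as long as possible, say $r$ times. The final index is at most $2k+1+6kr$ and exceeds $N-6k$, so $6kr\ge N-8k$. The resulting $k$-path has
$$3kr\ge\frac n{2M}-4k-1\ge\frac{n}{3.95^k}\left(\frac{3.95^k}{2M}-4k-1\right)\ge\frac n{3.95^k}$$
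vertices, provided $k$ is sufficiently large. ∎

## References

[1] P. Balister, B. Bollobás, M. Campos, S. Griffiths, E. Hurley, R. Morris, J. Sahasrabudhe and M. Tiba, *Upper bounds for multicolour Ramsey numbers*, arXiv:2410.17197.

[2] D. Bradač, P. Morawski, B. Sudakov and Y. Wigderson, *Ramsey numbers of digraphs with local edge structure*, arXiv:2509.05055.

[3] M. Campos, S. Griffiths, R. Morris and J. Sahasrabudhe, *An exponential improvement for diagonal Ramsey*, arXiv:2303.09521.

[4] N. Draganić, F. Dross, J. Fox, A. Girão, F. Havet, D. Korándi, W. Lochet, D. Munhá Correia, A. Scott and B. Sudakov, *Powers of paths in tournaments*, Combin. Probab. Comput. 30 (2021), 894–898; arXiv:2010.05735.

[5] A. Frieze and R. Kannan, *Quick approximation to matrices and applications*, Combinatorica 19 (1999), 175–220.

[6] A. Girão, *A note on long powers of paths in tournaments*, arXiv:2010.02875.

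[7] A. Girão, D. Korándi and A. Scott, *Powers of paths and cycles in tournaments*, arXiv:2105.12484.

[8] R. Yuster, *Paths with many shortcuts in tournaments*, Discrete Math. 344 (2021), 112168.
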